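\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\fotl}{\ensuremath{\mathsf{FOTL}}}
\newcommand{\ext}{\ensuremath{\mathsf{FOTL}_1[\mathcal K]}}
\newcommand{\nx}{\mathord{\bigcirc}}
\newcommand{\al}{\Box}
\newcommand{\ev}{\Diamond}
\newcommand{\imp}{\Rightarrow}
\newcommand{\uP}{\mathcal U}
\newcommand{\iP}{\mathcal I}
\newcommand{\sP}{\mathcal S}
\newcommand{\eP}{\mathcal E}
\newcommand{\TP}{\mathsf P}
\newcommand{\gM}{\mathfrak M}
\newcommand{\gN}{\mathfrak N}
\newcommand{\last}{\mathit{last}}
\newcommand{\Cmp}{\mathit{Cmp}}

\begin{document}
\title{Temporal Resolution Beyond Monodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Degtyarev, Fisher and Konev proved that clausal temporal resolution is complete for monodic first-order temporal logic, in which a temporal operator governs at most one free variable. This restriction excludes even simple fairness conditions on pairs of objects.

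In this paper we determine how far it can be lifted. We first prove completeness for problems with eventualities of any arity. We then consider arbitrary $\omega$-regular connectives whose arguments depend on prescribed sets of variables, and single out the \emph{tame} ones by a decidable criterion. Adding positive occurrences of tame connectives to the monodic fragment keeps temporal resolution complete, after a polynomial transformation. Adding any other connective, together with its residuals, makes the set of unsatisfiable sentences not recursively enumerable. The first-order part is unrestricted throughout, and the results hold for both constant and expanding domains.
\end{abstract}

\section{Introduction}

First-Order Temporal Logic (\fotl) over the natural numbers has no complete effective calculus, even with two variables and unary predicates~\cite{HWZ}. The standard remedy is the \emph{monodic} fragment of Hodkinson, Wolter and Zakharyaschev~\cite{HWZ}, axiomatised in~\cite{WZ}. The main theorem of Degtyarev, Fisher and Konev~\cite{DFK} says that temporal resolution refutes every unsatisfiable monodic problem.

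Later work made that calculus suitable for implementation and derived decision procedures from it~\cite{KDDFH,HKS,LH}. The fragment has also been studied with fixpoints~\cite{FT}, equality~\cite{DFL} and non-rigid constants~\cite{AHKMW}. All of this work keeps monodicity. The positive results without it that we know of restrict the first-order part, as in temporal DL-Lite~\cite{AKRZ,KRWZ} and the fragment of~\cite{PBC}, or exclude eventualities, so that compactness applies. An exception is \cite[Section~6]{DFK}, where non-monodic formulae may constrain a fixed number of initial moments.

We keep the whole monodic fragment and add non-monodic constraints on the entire future. For instance, our results give a complete refutation method for specifications that contain
\begin{equation}\label{eq:intro}
\al\forall x\forall y\,\bigl(\mathit{Link}(x,y)\imp
\al\ev(\mathit{Req}(x,y)\land\nx\mathit{Ack}(y,x))\bigr).
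\end{equation}
There are two main results. Theorem~\ref{th:complete} extends the completeness theorem of~\cite{DFK} to eventualities of any arity. Theorem~\ref{th:range} describes exactly which extensions of the monodic fragment by $\omega$-regular connectives admit a complete calculus, and shows that temporal resolution handles all of them.

Section~\ref{sec:logic} introduces the languages and the notion of tameness, and Section~\ref{sec:nf} the normal forms. Section~\ref{sec:calculus} presents the calculus and states the two results. The first is proved in Section~\ref{sec:proof}, and the second in Sections~\ref{sec:tame}--\ref{sec:decide}. Expanding domains are treated in Section~\ref{sec:expanding}, and Section~\ref{sec:concl} concludes.

\section{First-Order Temporal Logic and Patterns}\label{sec:logic}

We use the language of~\cite{DFK}. It has predicates, rigid constants, Boolean connectives, quantifiers and the operators $\nx,\al,\ev,\mathrm U,\mathrm W$. It has no equality and no function symbols. A temporal structure $\gM$ is a sequence $\gM_0,\gM_1,\dots$ of first-order structures, on a common domain unless stated otherwise. Sentences are evaluated at time~$0$. A formula is \emph{monodic} if each subformula that starts with a temporal operator has at most one free variable.

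As in~\cite{HWZ,DFK}, we often duplicate elements. Pass to a countable elementary substructure with domain $D$, and then pull all predicates back to $D\times\mathbb N$. Since there is no equality, the projection preserves all formulae, whichever copies are chosen for the constants. We call the copies of one element \emph{twins}.

Following Wolper~\cite{Wolper}, we let $\omega$-regular languages act as connectives. We also record which variables each argument may contain.

\begin{definition}[Pattern]
A \emph{pattern} of width $k$ consists of finitely many \emph{placeholders} $X$, each with a non-empty \emph{scope} $\mathrm{sc}(X)\subseteq\{1,\dots,k\}$, and an $\omega$-regular language $K\subseteq\Sigma^\omega$, where $\Sigma$ consists of the sets of placeholders.

An \emph{instance} is given by variables $y_1,\dots,y_k$, not necessarily distinct, and \emph{arguments} $\phi_X$ with free variables in $\{y_i\mid i\in\mathrm{sc}(X)\}$. At each moment it reads the letter $\{X\mid\phi_X\text{ is true}\}$. It is true at time $n$ if the word read from $n$ onwards belongs to $K$.
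\end{definition}

We denote a pattern by its language, or by a formula such as $X(x_1)\,\mathrm U\,Y(x_2)$. Its \emph{residuals} are the patterns $u^{-1}K=\{w\mid uw\in K\}$, with the same scopes. There are finitely many. They are the connectives obtained by unwinding $K$, or by starting a deterministic automaton for $K$ in another reachable state.

\begin{definition}[Extended Monodic Formula]
For a set $\mathcal K$ of patterns, \ext{} is the least set that contains the monodic formulae and is closed under
\begin{itemize}
\item $\land$, $\lor$, $\forall$ and $\exists$;
\item temporal operators, provided that the result has at most one free variable;
\item instances of patterns $K\in\mathcal K$, where $\phi_X$ must be monodic unless $K$ is monotone in~$X$.
\end{itemize}
\end{definition}

Thus instances occur positively in the sentence to be refuted.

We use standard facts about finite and infinite words~\cite{PP}. By a \emph{morphism} we mean a morphism from non-empty words to a finite semigroup. A morphism $h$ \emph{recognises} $K$ if membership of $u_0u_1\cdots$ in $K$ depends only on $h(u_0),h(u_1),\dots$; one can be computed for every $\omega$-regular $K$. A morphism \emph{refines} another if its values determine those of the other. Regularity and definability in monadic second-order logic (MSO) are effectively equivalent. Distinct $\omega$-regular languages differ on an ultimately periodic word.

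For $J\subseteq\{1,\dots,k\}$, with complement $\bar J$, let $\pi_J$ delete from each letter the placeholders whose scope is not contained in $J$. This map preserves length. We write $\pi_i$ for $\pi_{\{i\}}$.

\begin{definition}[Tame Pattern]
A pattern $K$ is \emph{tame} if it satisfies two conditions.
\begin{description}
\item[(T1)] There are morphisms $\lambda_1,\dots,\lambda_k$ such that, for $\sigma\in\Sigma$ and $v\in\Sigma^+$, the residual $(\sigma v)^{-1}K$ is determined by $\sigma$ and $\lambda_1(\pi_1v),\dots,\lambda_k(\pi_kv)$.
\item[(T2)] There is a morphism $h$ such that
\[
uz^\omega\in K\quad\text{implies}\quad u(zm)^\omega\in K
\]
whenever $u,z,z',m\in\Sigma^+$, the value $h(z)=h(z')$ is idempotent, and for some $J$ we have $\pi_Jm=\pi_Jz$ and $\pi_{\bar J}m=\pi_{\bar J}z'$.
\end{description}
\end{definition}

By (T1), a finite stretch of the future matters only through a bounded amount of information about each object separately. By (T2), it is harmless if, infinitely often, one group of objects behaves as in $z$ while the others behave as in an equivalent word $z'$.

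Given (T1), call $h$ \emph{adequate} if it recognises $K$ and refines every $\lambda_i\pi_i$. The property in (T2) passes to refinements of $h$, so for a tame pattern we may take $h$ adequate.

\begin{lemma}\label{lem:closure}
Patterns of width one are tame. So are \emph{recurrences}, which say that infinitely many positions start a factor from a given regular set $W$. Tameness is preserved by residuals, unions, intersections, adding unused placeholders, and renaming or identifying variables.
\end{lemma}
\begin{proof}
In width one, let $\lambda_1=h$ recognise $K$; in (T2) we have $m\in\{z,z'\}$.

A recurrence equals all its residuals, which gives (T1). For (T2), let $h$ determine whether a word has a factor in $W$. If $uz^\omega\in K$, then some power of $z$ has such a factor. Since $h(z)$ is idempotent, so does $z$.

Residuals and unused placeholders need no new morphisms. For unions and intersections, take products. If the scopes are replaced by their images under a map $\theta$, then the new projection for $J$ is the old $\pi_{\theta^{-1}J}$, and both conditions persist.\qed
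\end{proof}

\begin{example}
If $\psi$ is built from literals by $\land,\lor,\nx,\ev,\mathrm U$, then it defines a language $W\Sigma^\omega$ with $W$ regular. Hence $\al\ev\psi$ is a recurrence. This covers~(\ref{eq:intro}) and weak fairness of any arity. Strong fairness of the form $\al\ev X(x_1)\imp\al\ev Y(x_1,x_2)$ is also tame.

On the other hand, $\ev X(x_1,x_2)$ and $X(x_1)\,\mathrm U\,Y(x_2)$ violate (T1), while $\ev\al X(x_1,x_2)$ violates (T2).
\end{example}

\section{Normal Forms}\label{sec:nf}

We relax the Divided Separated Normal Form of~\cite{DFK} in its last component.

\begin{definition}[Temporal Problem]
A \emph{temporal problem} $\TP=\langle\uP,\iP,\sP,\eP\rangle$ consists of the following finite sets.
\begin{enumerate}
\item The sets $\uP$ and $\iP$ contain first-order sentences.
\item The set $\sP$ contains ground step clauses $l\imp\nx m$, with propositional literals, and non-ground step clauses $L(x)\imp\nx M(x)$, with unary literals.
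\item The set $\eP$ contains eventualities $\ev L(\bar x)$, where $L$ is a literal with \emph{any number} of variables $\bar x$.
\end{enumerate}
The problem stands for $\iP\land\al\uP\land\al\forall x\,\sP\land\al\forall\bar x\,\eP$. It is \emph{monodic} if no eventuality has more than one variable.
\end{definition}

By the Transformation Theorem of \cite[Section~3]{DFK}, a monodic sentence can be turned into an equisatisfiable monodic problem in polynomial time. For extended sentences we need an intermediate form.

\begin{lemma}\label{lem:clauses}
Fix a finite set $\mathcal K$ of tame patterns. Each sentence of \ext{} can be transformed in polynomial time into an equisatisfiable constant-free sentence
\begin{equation}\label{eq:clauses}
\iP\land\al\uP\land\bigwedge_C\al\forall\bar x\,(P_C(\bar x)\imp K_C(\bar x)).
\end{equation}
Here $\iP$ and $\uP$ are first-order, and $P_C(\bar x)$ is an atom. Each $K_C(\bar x)$ is an instance, with distinct variables and atomic arguments, of a tame pattern from a fixed finite set. The set of clauses $C$ is closed under identifying variables.
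\end{lemma}
\begin{proof}
For each constant $c$ take a new unary predicate $N_c$. Assert $\exists x\al N_c(x)$, and assert that elements of $N_c$ are always interchangeable in every argument place of the original predicates. Replace each atom $R(\dots c\dots)$ by $\exists y(N_c(y)\land R(\dots y\dots))$. Any element satisfying $\al N_c$ can then serve as $c$.

Now regard the temporal operators as patterns of width one, using a dummy variable where necessary. Replace each instance and each argument by an atom with a new predicate, and assert that the atom always implies the formula it replaces. For monodic subformulae assert the converse too. This is possible because the complement of a pattern of width one again has width one. All other subformulae occur positively, so satisfiability is preserved.

Finally, add the clauses obtained by identifying variables. They are logical consequences, and their patterns are tame by Lemma~\ref{lem:closure}.\qed
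\end{proof}

Finitely many monodic formulae with at most the free variable $x$ assign an infinite word to each element, its \emph{trace}. The next lemma is the usual encoding of automata in temporal logic.

\begin{lemma}\label{lem:trace}
Every MSO condition on the trace of $x$, from the present moment onwards, can be expressed by a monodic formula with auxiliary unary predicates. That is, the condition holds exactly when these predicates can be interpreted at $x$ so as to make the formula true.
\end{lemma}
\begin{proof}
Take a B\"uchi automaton for the condition and a predicate for each of its states. Say that these predicates describe an accepting run on the trace.\qed
\end{proof}

\section{Temporal Resolution}\label{sec:calculus}

The calculus is that of~\cite{DFK}, with tuples of variables in place of single variables.

\begin{definition}[Derived and Merged Step Clauses]
A non-empty set of non-ground step clauses $L_j(x)\imp\nx M_j(x)$ yields the \emph{derived} clauses
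\begin{align}
\textstyle\forall x\bigvee_jL_j(x)&\imp\textstyle\nx\forall x\bigvee_jM_j(x),\label{eq:all}\\
\textstyle\exists x\bigwedge_jL_j(x)&\imp\textstyle\nx\exists x\bigwedge_jM_j(x),\label{eq:ex}\\
L_j(c)&\imp\nx M_j(c)\qquad\text{for constants $c$ of $\TP$.}\label{eq:const}
\end{align}
Choose any set of derived clauses, ground step clauses, and instances $L(x_i)\imp\nx M(x_i)$ of non-ground step clauses with $x_i$ in $\bar x$. Conjoining their left-hand sides and their right-hand sides gives a \emph{merged clause} $A(\bar x)\imp\nx B(\bar x)$. An empty conjunction is $\mathbf{true}$.
\end{definition}

\begin{definition}[Flooding]
The problem $\TP^f$ extends $\TP$ by all instances of its eventualities obtained by identifying variables and substituting constants of $\TP$.
\end{definition}

Clearly $\TP^f$ is equivalent to $\TP$.

\subsubsection*{Inference Rules.}
Conclusions are added to the current universal part $\uP$.
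\begin{itemize}
\item \emph{Step resolution.} From a closed merged clause $A\imp\nx B$ with $\uP\land B\models\bot$, derive $\lnot A$.
\item \emph{Eventuality resolution.}
\[
\frac{A_1(\bar x)\imp\nx B_1(\bar x)\quad\cdots\quad A_n(\bar x)\imp\nx B_n(\bar x)\qquad\ev L(\bar x)}
{\forall\bar x\bigwedge_j\lnot A_j(\bar x)}
\]
The merged clauses must form a \emph{loop}, which means that for every $j$
\[
\textstyle\uP\models\forall\bar x\,\bigl(B_j(\bar x)\imp\lnot L(\bar x)\land\bigvee_lA_l(\bar x)\bigr).
\]
\item \emph{Termination.} The derivation is a \emph{refutation} if $\uP\land\iP\models\bot$.
\end{itemize}
The eventuality termination rules of~\cite{DFK} correspond to the loop $\mathbf{true}\imp\nx\mathbf{true}$. All side conditions are first-order entailments, so the refutable problems are recursively enumerable.

\begin{example}
Let $\iP=\{\exists x\exists y(Q(x)\land\lnot Q(y))\}$ and $\eP=\{\ev R(x,y)\}$. Let $\sP$ say that both $Q$ and $\lnot Q$ persist, and let $\uP$ say that $R(x,y)$ implies $Q(x)\equiv Q(y)$. Then
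\[
Q(x)\land\lnot Q(y)\imp\nx(Q(x)\land\lnot Q(y))
\]
is a loop, and its resolvent contradicts $\iP$.
\end{example}

\begin{theorem}[Soundness]
A problem that has a refutation is unsatisfiable.
\end{theorem}
\begin{proof}
Merged clauses hold at all moments of a model, which justifies step resolution. If the left-hand side of a loop clause holds of $\bar a$ at time $n$, then by induction $L(\bar a)$ fails at all later times. This contradicts the eventuality at time $n+1$.\qed
\end{proof}

We can now state the main results.

\begin{theorem}[Completeness for Eventualities of Any Arity]\label{th:complete}
If a temporal problem $\TP$, monodic or not, is unsatisfiable, then $\TP^f$ has a refutation.
\end{theorem}

\begin{theorem}[Exact Range of Completeness]\label{th:range}
Let $\mathcal K$ be a finite set of patterns.
\begin{enumerate}
\item[(a)] Suppose that all patterns in $\mathcal K$ are tame. Then each sentence $\phi$ of \ext{} can be transformed in polynomial time into a monodic problem $\TP_\phi$ such that $\phi$ is unsatisfiable if, and only if, $\TP_\phi^f$ has a refutation.
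\item[(b)] Suppose that $\mathcal K$ is closed under residuals and contains a pattern that is not tame. Then the unsatisfiable sentences of \ext{} are not recursively enumerable.
\item[(c)] It is decidable whether a pattern, given by an automaton, is tame.
\end{enumerate}
\end{theorem}

\section{Completeness for Eventualities of Any Arity}\label{sec:proof}

We follow the behaviour graph method of~\cite{DFK}, but use structures with distinguished tuples as vertices.

Only finitely many formulae can be derived from $\TP^f$. Hence some derivation reaches a universal part $\uP^*$ that is closed under both resolution rules. We assume that $\uP^*\land\iP$ is satisfiable and construct a model of $\TP$.

\begin{definition}[State]
A \emph{state} is a pair $s=(\gN,\bar a)$ as follows. The structure $\gN$ is a countable model of $\uP^*$ in which every element has infinitely many twins and distinct constants denote distinct elements. The tuple $\bar a$ is \emph{free}: its entries are distinct and are not denoted by constants.
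\end{definition}

By duplication, every model of $\uP^*$ with a distinguished tuple satisfies the same formulae as some state. Let $A_s(\bar x)\imp\nx B_s(\bar x)$ merge all the available clauses whose left-hand sides are true in $s$. Call $s'=(\gN',\bar a')$ a \emph{successor} of $s$ if $\gN'\models B_s(\bar a')$.

\begin{lemma}\label{lem:glue}
If $(\gN',\bar a')$ is a successor of $(\gN,\bar a)$, then the two domains can be identified so that $\bar a=\bar a'$, the constants agree, and all step clauses hold from $\gN$ to $\gN'$.
\end{lemma}
\begin{proof}
The ground step clauses hold by the definition of a successor. Call $(b,b')$ \emph{suitable} if $\gN\models L(b)$ implies $\gN'\models M(b')$ for every non-ground step clause $L(x)\imp\nx M(x)$. The pairs $(a_i,a_i')$ are suitable. By~(\ref{eq:const}), so are the pairs denoted by a constant.

Every $b$ has a suitable partner: apply~(\ref{eq:ex}) to the clauses whose left-hand sides hold of $b$, or take any partner if there are none.

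Every $b'$ has one too. Consider the clauses for which $M_j(b')$ fails. If no $b$ were suitable, then $\gN\models\forall x\bigvee_jL_j(x)$, and~(\ref{eq:all}) would make some $M_j(b')$ true.

Thanks to twins, every element on either side has infinitely many suitable partners. A back-and-forth construction extends the finitely many prescribed pairs to a bijection.\qed
\end{proof}

\begin{lemma}\label{lem:progress}
Every state with an empty tuple has a successor. If $\ev L(\bar x)$ belongs to $\TP^f$ and the tuple of $s$ has the length of $\bar x$, then a path of positive length leads from $s$ to a state satisfying $L$.
\end{lemma}
\begin{proof}
If a state $s$ with an empty tuple has no successor, then $\uP^*\land B_s$ is unsatisfiable. Hence $\lnot A_s\in\uP^*$, which is impossible because $s$ satisfies both $A_s$ and $\uP^*$.

Suppose that the second claim fails for $s$. Consider the clauses $A_r\imp\nx B_r$ for the states $r$ reachable from $s$, including $s$ itself. There are finitely many such clauses. Any model of $\uP^*$ with a tuple satisfying $B_r$ is equivalent to a successor $r'$ of $r$. It therefore satisfies $\lnot L$ and $A_{r'}$. So the clauses form a loop, and $\uP^*\models\forall\bar x\lnot A_s(\bar x)$, again a contradiction.\qed
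\end{proof}

\begin{proof}[of Theorem~\ref{th:complete}]
Start with the structure of a state satisfying $\iP$, and let $D$ be its domain. List all pairs consisting of an eventuality of $\TP^f$ and a free tuple over $D$ of the right length, each pair infinitely often.

For each pair in turn, extend the sequence built so far by a path from Lemma~\ref{lem:progress}, and place that path on $D$ by Lemma~\ref{lem:glue}. If there are no eventualities, just take successors.

The resulting temporal structure satisfies $\iP$, $\uP$ and $\sP$. Every free tuple fulfils every eventuality of $\TP^f$ infinitely often. By flooding, all tuples do so for the eventualities of $\TP$.\qed
\end{proof}

\section{Reduction of Tame Patterns}\label{sec:tame}

Let $\Phi$ be a sentence of the form~(\ref{eq:clauses}). We construct an equisatisfiable monodic sentence $\Phi^\flat$. The idea is to cut time into blocks and to sort the elements into finitely many classes. The sentence $\Phi^\flat$ monitors just one witness tuple for each combination of classes and each kind of long-run behaviour. Permuting elements inside blocks will then make all the other tuples satisfy their clauses.

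For each clause $C$, fix an adequate morphism $h$ that satisfies (T2) for its pattern $K$ of width $k$. Put
\[
g_i(\alpha)=\{h(z)\mid\pi_iz=\alpha\}.
\]
This is a morphism into a semigroup of sets, and it refines $\lambda_i$. On an interval $[s,t)$, the arguments with scope $\{i\}$, evaluated at an element $a$, spell a word. We write $g_{C,i}(a;[s,t))$ for its value under $g_i$.

A \emph{register} is a group of new unary predicates that stores a value from a finite set. An equation between register contents abbreviates a Boolean formula.

\paragraph{Reduction.}
The sentence $\Phi^\flat$ consists of $\iP$, $\al\uP$ and the following conditions, for all $C$ and $i$.
\begin{description}
\item[(R1)] A new proposition marks infinitely many moments, including $0$, as \emph{cuts}. An interval $[t,t')$ between consecutive cuts is a \emph{block}.
\item[(R2)] A new predicate marks elements as \emph{settled}. Each element becomes settled and then remains so. The register $\varepsilon_{C,i}$ is rigid and holds an idempotent. If $a$ is settled at the start of a block $B$, then $g_{C,i}(a;B)=\varepsilon_{C,i}(a)$. The vector $\varepsilon(a)$ of all these registers is the \emph{class} of $a$.
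\item[(R3)] At time $n$, the register $F_{C,i}(a)$ equals $g_{C,i}(a;[n+1,t))$ for all sufficiently large cuts $t$.
\item[(R4)] The unary predicates $Z_{C,i}$ and the register $\mathit{tag}_C$ are rigid. A tag consists of $k$ classes and an idempotent value $e_C$ of $h$. The register $\sigma_C$ holds a letter. If $Z_{C,1}(a)$ holds, then in almost all blocks the word spelt by $\sigma_C(a)$ has $h$-value $e_C(a)$.
\end{description}
For the last two conditions, let $\ell_C(\bar x)$ be the letter read by $K_C(\bar x)$, and put
\[
\textstyle W_C(\bar y)=\bigwedge_i\bigl(Z_{C,i}(y_i)\land\mathit{tag}_C(y_i)=\mathit{tag}_C(y_1)\bigr).
\]
Let $\mathit{Acc}_C(\sigma,F_1,\dots,F_k,e)$ be the finite relation saying that $\sigma vz^\omega\in K$ for some $v,z$ with $h(z)=e$ and $g_i(\pi_iv)=F_i$ for all $i$. By (T1) and adequacy, this then holds for all such $v,z$.
\begin{description}
\item[(R5)] $\al\forall\bar y\,\bigl(W_C(\bar y)\imp\ell_C(\bar y)=\sigma_C(y_1)\bigr)$.
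\item[(R6)] Always, and for all $\bar x$, the atom $P_C(\bar x)$ implies
\begin{multline*}
\textstyle\exists\bar y\,\bigl(W_C(\bar y)\land\bigwedge_i\varepsilon(y_i)=\varepsilon(x_i)\\
{}\land\mathit{Acc}_C(\ell_C(\bar x),F_{C,1}(x_1),\dots,F_{C,k}(x_k),e_C(y_1))\bigr).
\end{multline*}
\end{description}

Apart from the rigidity axioms, (R1)--(R4) are conjunctions of MSO conditions of constant size on single traces, so Lemma~\ref{lem:trace} applies. Conditions (R5) and (R6) are first-order sentences under $\al$. Thus $\Phi^\flat$ is monodic and is computable in polynomial time. The new conditions do not depend on $\iP$ or $\uP$.

\begin{theorem}[Reduction of Tame Clauses]\label{th:reduction}
$\Phi$ is satisfiable if, and only if, $\Phi^\flat$ is satisfiable.
\end{theorem}
\begin{proof}
($\Rightarrow$) Take a countable model of $\Phi$ with infinitely many twins of each element. Each element, clause and index colour the intervals $[s,t)$ by their $g_{C,i}$-values. Each tuple and clause colour them by the $h$-values of the words read.

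There are countably many of these finite colourings. By Ramsey's theorem and diagonalisation, some infinite set of cuts is homogeneous for each colouring after finitely many cuts are removed. The limit colours are idempotent. This defines $\varepsilon$, settledness and $F$ so that (R1)--(R3) hold. For each clause it also gives every tuple $\bar a$ a limit value $e(\bar a)$.

For each $C$ and each value $(\varepsilon(a_1),\dots,\varepsilon(a_k),e(\bar a))$ that occurs, choose one tuple with this value. Using twins, arrange that all entries of all chosen tuples are distinct. Give the entries this value as their tag, and mark the $i$th entry by $Z_{C,i}$. Let $\sigma_C$ record, at the first entry, the letters that the tuple reads. Then $W_C$ holds of the chosen tuples only, and (R4) and (R5) follow.

If $P_C(\bar a)$ holds at some time, then the word read by $\bar a$ from that time is in $K$. So $\mathit{Acc}_C$ holds with $e(\bar a)$, and (R6) follows.

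\smallskip
($\Leftarrow$) Take a countable model $\gM'$ of $\Phi^\flat$ with infinitely many twins of each element. From some cut onwards, every class that occurs has infinitely many settled elements. Steps~1 and~2 use only the blocks after that cut. Within a block, ``settled'' means settled at its start.

\paragraph{Step 1: epochs.}
Fix a clause $C$ and a tuple $\bar c$ of occurring classes. A \emph{choice} on a sequence of consecutive blocks selects, for each block, a tuple of distinct settled elements with classes $\bar c$. Its \emph{word} is the concatenation of the words that these tuples read in their blocks. Its \emph{value} is the $h$-value of its word. By (R2),
\begin{equation}\label{eq:same}
g_i(\pi_iz)\text{ is the $(C,i)$-component of $c_i$, for the word $z$ of any choice.}
\end{equation}

There are finitely many pairs $(C,\bar c)$. By Ramsey's theorem, we can group almost all blocks into consecutive \emph{epochs} so that, for each pair, the values of the choices on any non-empty sequence of consecutive epochs form the same set $H(C,\bar c)$. Comparing one epoch with two shows that this set is a semigroup.

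\paragraph{Step 2: the model.}
A \emph{task} consists of a clause $C$, a tuple $\bar a$ of distinct elements, with classes $\bar c$ say, and a value $s\in H(C,\bar c)$. Assign infinitely many epochs to each task, so that no epoch serves two tasks and $\bar a$ is settled in all epochs of its task.

In such an epoch take a choice with value $s$. For each block $B$ of the epoch, take a permutation $f_B$ of the domain that sends $\bar a$ to the selected tuple, preserves classes, and moves only settled elements. In all other blocks let $f_B$ be the identity. For $n\in B$ define
\[
\gM_n\models R(\bar b)\quad\text{iff}\quad\gM'_n\models R(f_B\bar b).
\]
Each $\gM_n$ is isomorphic to $\gM_n'$, so $\gM$ satisfies $\iP\land\al\uP$.

The clauses are closed under identifying variables, so it suffices to check them on tuples of distinct elements. Let $\bar a$ be such a tuple, with classes $\bar c$, and suppose that $\gM_n\models P_C(\bar a)$. Let $w$ be the word that $\bar a$ reads in $\gM$ from time $n$, and put $H=H(C,\bar c)$. In every sufficiently late epoch, $w$ shows the word of a choice. Every value in $H$ is obtained in this way infinitely often. We must prove that $w\in K$.

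\paragraph{Step 3: an accepted idempotent.}
Let $B$ be the block containing $n$. Inside $B$, the element $a_i$ behaves in $\gM$ as $f_Ba_i$ does in $\gM'$. In every later block these two have the same $g_{C,i}$-value, since the permutations only exchange settled elements of the same class.

Consequently, if $u=\sigma v$ is the prefix of $w$ that ends at a sufficiently large cut, then $g_i(\pi_iv)$ equals the content of $F_{C,i}(f_Ba_i)$ in $\gM_n'$. By (T1), all such $u$ have the same residual $u^{-1}K$. Call an idempotent $e\in H$ \emph{accepted} if $uz^\omega\in K$ for the words $z$ with $h(z)=e$.

Apply (R6) to $f_B\bar a$ in $\gM_n'$. It gives a witness tuple with classes $\bar c$, whose entries we may take to be distinct by passing to twins. The relation $W_C$ is rigid. By (R4) and (R5), the witness reads a word of value $e_C$ in almost all blocks, so $e_C\in H$. By $\mathit{Acc}_C$, this idempotent is accepted.

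\paragraph{Step 4: exchanging one element at a time.}
Call $s$ a \emph{factor} of $e$ if $e\in HsH$. Choose an accepted idempotent $e$ whose set of factors is maximal. We claim that every element of $H$ is a factor of $e$.

Consider the choices on one epoch. Their values exhaust $H$, and the value $e$ is a factor of $e$. As the classes have infinitely many settled elements, any two choices are connected by changes of one entry in one block. It is therefore enough to show that such a change preserves being a factor.

Let $z$ and $m$ be the words before and after a change of the $i$th entry. Suppose that $e=h(pzq)$, where $h(p),h(q)\in H$. With $J=\{1,\dots,k\}\setminus\{i\}$, we have $\pi_Jm=\pi_Jz$. By~(\ref{eq:same}),
\[
h(z)\in g_i(\pi_iz)=g_i(\pi_im),
\]
so some word $z'$ satisfies $h(z')=h(z)$ and $\pi_iz'=\pi_im$. Condition (T2), applied to $pzq$, $pz'q$ and $pmq$, gives
\[
u(pzq\,pmq)^\omega\in K.
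\]
Hence the idempotent power of $e\,h(pmq)$ is accepted. Its factors include $h(m)$ and all factors of $e$. By maximality, $h(m)$ is a factor of $e$. This proves the claim.

\paragraph{Step 5: acceptance.}
By Ramsey's theorem, write $w=uv_1v_2\cdots$, cutting at late boundaries of epochs, so that all $h(v_j)$ equal one idempotent $e'\in H$. By Step~2, $e$ is a factor of $e'$. By Step~4, $e'$ is a factor of $e$.

In a finite semigroup, two idempotents that are factors of each other are conjugate~\cite{PP}. So there are words $p,q$ of choices with $h(pq)=e'$ and $h(qp)=e$. By~(\ref{eq:same}) and (T1),
\[
(up)^{-1}K=(uv_1)^{-1}K=u^{-1}K.
\]
Since $e$ is accepted, $u(pq)^\omega=up(qp)^\omega$ belongs to $K$. As $h$ recognises $K$, so does $w$.\qed
\end{proof}

To obtain Theorem~\ref{th:range}(a), apply Lemma~\ref{lem:clauses}, pass to $\Phi^\flat$, and transform this monodic sentence into a problem $\TP_\phi$. Soundness and Theorem~\ref{th:complete} do the rest.

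\section{Limits of Completeness}\label{sec:limits}

We now prove Theorem~\ref{th:range}(b). Throughout this section, $\mathcal K$ contains a pattern $K$ and its residuals. As in Lindstr\"om's characterisation of first-order logic~\cite{Lindstrom}, the plan is to express finiteness and invoke Trakhtenbrot's theorem~\cite{Trakhtenbrot}: the relational first-order sentences without a finite model are not recursively enumerable.

\begin{definition}[Bounding Sentence]
Let $E$ and $\prec$ be binary predicates. A \emph{chain} is a sequence $a_0,a_1,\dots$ such that, at time $0$, we have $E(a_i,a_{i+1})$ for all $i$ and $a_i\prec a_j$ for all $i<j$. A sentence is \emph{bounding} if
\begin{enumerate}
\item none of its models has an infinite chain, even if domains are allowed to expand;
\item it has constant domain models with arbitrarily long chains of distinct elements.
\end{enumerate}
\end{definition}

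\begin{lemma}\label{lem:bounding}
If \ext{} contains a bounding sentence, then its unsatisfiable sentences are not recursively enumerable.
\end{lemma}
\begin{proof}
Given a relational first-order sentence $\psi$ in fresh symbols, add the following first-order assertions to the bounding sentence.
\begin{itemize}
\item A new non-empty unary predicate carries a strict weak order $<$, contained in $\prec$.
\item Incomparability under $<$ is a congruence for the symbols of $\psi$, and the quotient satisfies $\psi$.
\item There is a least class, and each non-greatest class has an immediate successor.
\item The relation $E$ holds from each class to its immediate successor.
\end{itemize}
In any model, the sequence of successors of the least class must end, so the quotient is finite. Conversely, a finite model of $\psi$ can be placed on a chain. Thus the conjunction is unsatisfiable exactly when $\psi$ has no finite model.\qed
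\end{proof}

We construct a bounding sentence for each of three ways in which tameness can fail. Say that $K$ \emph{looks ahead} if $(\sigma v)^{-1}K\ne(\sigma v')^{-1}K$ for some letter $\sigma$ and words $v,v'$ with $\pi_iv=\pi_iv'$ for all $i$.

\begin{lemma}\label{lem:ahead}
If $K$ looks ahead, then \ext{} contains a bounding sentence.
\end{lemma}
\begin{proof}
Pass from $v$ to $v'$ by changing one truth value at a time. This gives a residual $K'$, letters $\sigma_0,\sigma_1,\sigma_1'$ and an ultimately periodic word $\tau$ such that
\[
\sigma_0\sigma_1\tau\in K',\qquad\sigma_0\sigma_1'\tau\notin K'.
\]
Here $\sigma_1$ and $\sigma_1'$ differ only in one placeholder $X$, whose scope has at least two elements.

Take new unary predicates $A_Y$ for the placeholders $Y$. By Lemma~\ref{lem:trace}, we can require that whenever $\mathit{New}(x)$ holds, the $A_Y(x)$ spell $\sigma_0\sigma_1\tau$ from that moment, and $\mathit{Now}(x)$ marks exactly the position of $\sigma_1$.

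Form an instance $\mathit{Next}(x,y)$ of $K'$, using $x$ for one index in $\mathrm{sc}(X)$ and $y$ for all other indices. For $Y\ne X$, the argument is $A_Y$ applied to a variable in its scope. For $X$, it is
\[
A_X(x)\equiv(\lnot\mathit{Now}(x)\lor E'(x,y)).
\]
If $x$ and $y$ both satisfy $\mathit{New}$, then $\mathit{Next}(x,y)$ is equivalent to $\nx E'(x,y)$. Add
\begin{align*}
&\al\forall xy\,(E(x,y)\imp\mathit{New}(x)\land\mathit{New}(y)),\\
&\al\forall x_0xy\,(E(x_0,x)\land E(x,y)\imp\mathit{Next}(x,y)),\\
&\al\forall xyx'y'\,(E'(x,y)\land G(x,x')\land G(y,y')\imp E(x',y')),\\
&\al\forall x\exists x'\,G(x,x'),\qquad\ev\lnot\exists xy\,E(x,y).
\end{align*}
An infinite $E$-path at time $n$ gives an infinite $E'$-path at time $n+1$, and through $G$ an infinite $E$-path at that time. The last axiom therefore excludes infinite chains.

For a chain with $N+1$ elements, use elements $a_{n,l}$ with $0\le n\le l\le N$. At time $n$, the elements $a_{n,n},\dots,a_{n,N}$ satisfy $\mathit{New}$, and $E$ is the path through them. At time $n+1$, let $E'$ be this path without its first element, and let $G$ be a function that sends $a_{n,l}$ to $a_{n+1,l}$ for $l>n$.\qed
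\end{proof}

Condition (T1) is related to recognisability of automatic relations. The use of least representatives and of Ramsey's theorem in the next lemma is familiar from that subject~\cite{CCG,LS,BHLLN,BG}.

\begin{lemma}\label{lem:rows}
If $K$ does not look ahead but violates (T1), then \ext{} contains a bounding sentence.
\end{lemma}
\begin{proof}
Fix finitely many ultimately periodic words that separate all residuals of $K$. For each such word $\tau$, letter $\sigma$ and index $i$, define
\[
R(\alpha,\beta)\quad\text{iff}\quad\sigma\langle\alpha,\beta\rangle\tau\in K.
\]
Here $\langle\alpha,\beta\rangle$ is the non-empty word whose $\pi_i$-projection is $\alpha$, whose projections $\pi_j$ for $j\ne i$ are listed in $\beta$, and in which all placeholders of larger scope are false.

The \emph{row} of $\alpha$ is $\{\beta\mid R(\alpha,\beta)\}$. A \emph{representative} is a word that is lexicographically least among the words of its length with its row. Being a representative is definable in MSO.

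Suppose that each of these relations has a bounded number of representatives per length. Give each $\alpha$ the rank of its representative among those of the same length. Replacing the words $\pi_iv$, one at a time, by words of the same length and ranks does not change $(\sigma v)^{-1}K$. So this residual is determined by $\sigma$, the ranks and $|v|$. The ranks, and the dependence on $|v|$, are MSO-definable. Morphisms that recognise these finitely many regular properties give (T1), contrary to assumption.

Hence some $R$ has unboundedly many representatives per length. Call $t$ a \emph{branching position} of a representative $\alpha$ if another representative of the same length first differs from $\alpha$ at $t$. Let $\alpha_t$ be the least such representative. If no representative of some length has more than $N$ branching positions, then there are at most $|\Sigma|^N$ of that length. So we can choose $\alpha$ with arbitrarily many branching positions.

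The words $\alpha_t$ have distinct rows. For $t<t'$ choose $\beta_{t,t'}$ on which the rows of $\alpha_t$ and $\alpha_{t'}$ differ. Colour each triple of branching positions by the truth values of $R(\alpha_r,\beta_{t,t'})$ for $r,t,t'$ in the triple. Ramsey's theorem gives arbitrarily long sequences $t_0<t_1<\cdots$ such that, with $\beta_l=\beta_{t_l,t_{l+1}}$,
\[
R(\alpha_{t_r},\beta_l)\quad\text{iff}\quad\chi(r-l)=1.
\]
Here $\chi:\mathbb Z\to\{0,1\}$ is constant below $0$ and constant above $1$, and $\chi(0)\ne\chi(1)$. There are finitely many such $\chi$, so we may fix one.

Use propositions to mark a non-empty finite initial interval and to spell $\tau$ after it. Let each element $a$ carry words $\alpha(a)$ and $\beta(a)$ on this interval, in unary predicates. At time $0$, an instance of $\sigma^{-1}K$ then expresses $R(\alpha(x),\beta(y))$. We distinguish two cases. In each, at most two indices of the Ramsey sequence are lost.

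\emph{Case 1: $\chi$ equals $1$ below $0$, or above $1$.} Take $d\in\{0,1\}$ with $\chi(d)=0$. Then $\chi$ equals $1$ on one whole side of $d$. By Lemma~\ref{lem:trace}, require $\lnot R(\alpha(a),\beta(a))$ for all $a$, and add
\[
\forall xy\,(x\prec y\imp R(\alpha(x),\beta(y))).
\]
The members of a chain must carry distinct pairs of words, so chains are finite. Elements carrying the pairs $(\alpha_{t_{l+d}},\beta_l)$, listed in increasing or decreasing order of $l$, give arbitrarily long chains.

\emph{Case 2: $\chi$ equals $1$ only at one point $d\in\{0,1\}$.} Use further propositions to spell a representative $\alpha$ and to select some of its branching positions. By Lemma~\ref{lem:trace}, require each element $a$ to mark one selected position $t(a)$ such that
\begin{itemize}
\item $\alpha(a)=\alpha_{t(a)}$;
\item every selected $t$ with $R(\alpha_t,\beta(a))$ precedes $t(a)$.
\end{itemize}
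Add $\forall xy\,(E(x,y)\imp R(\alpha(x),\beta(y)))$. Now $E(a,b)$ implies $t(a)<t(b)$, so chains are finite. For long chains, select the positions $t_l$, and let the $l$th element carry $(\alpha_{t_l},\beta_{l-1-d})$ and mark $t_l$.\qed
\end{proof}

In the remaining case the pattern only compares elements in the limit. We turn this into a comparison of natural numbers.

\begin{lemma}\label{lem:limit}
Suppose that $K$ satisfies (T1), and that the implication in (T2) fails for some adequate $h$. Then \ext{} contains a bounding sentence.
\end{lemma}
\begin{proof}
Let $J,u,z,z',m$ be a counterexample, and choose $r$ so that $h((zmz)^r)$ is idempotent. Put
\[
z_{11}=z^{3r},\qquad z_{00}=(zz'z)^r,\qquad z_{10}=(zmz)^r.
\]
Choose $z_{01}$ with $\pi_Jz_{01}=\pi_Jz_{00}$ and $\pi_{\bar J}z_{01}=\pi_{\bar J}z_{11}$. Then $\pi_Jz_{pq}$ depends only on $p$, and $\pi_{\bar J}z_{pq}$ only on $q$.

All four words have the same idempotent $\lambda_i\pi_i$-values as $z$. By (T1), taking the residual of $K'=(uz)^{-1}K$ by any of them leaves $K'$ unchanged. Also $h(z_{00})=h(z_{11})=h(z)$, and $h(z_{10})$ absorbs this value on both sides. So an infinite product of the four words
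\begin{itemize}
\item is in $K'$ if $z_{10}$ and $z_{01}$ both occur finitely often;
\item is not in $K'$ if $z_{10}$ occurs infinitely often and $z_{01}$ finitely often.
\end{itemize}

With a propositional counter, divide time into \emph{steps} of length $|z_{11}|$. We make the unary predicate $A$ and the proposition $\last$ constant within steps. The formulae below are asserted at the starts of steps only, and $\nx$ refers to the next step.

For monodic $\phi(x)$ and $\psi(y)$, there is an instance $\Cmp(\phi(x),\psi(y))$ of $K'$ that reads $z_{pq}$ in each step, where $p$ and $q$ are the truth values of $\phi(x)$ and $\psi(y)$. It uses $x$ for the indices in $J$ and $y$ for the others. The scopes are respected because of the projections of the $z_{pq}$.

Put $A^+(x)=\last\lor\nx A(x)$, and take the conjunction of
\begin{align}
&\al\ev\last,\qquad\al\forall x\,(\last\imp\nx\lnot A(x)),\notag\\
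&\al\forall x\,(A(x)\land\lnot\last\imp\nx A(x)),\notag\\
&\al\forall x\,\Bigl(A(x)\lor\al\lnot A(x)\notag\\
&\qquad\quad{}\lor\bigl(\lnot\last\land\exists y\,(\nx\lnot A(y)\land\Cmp(A(x),A^+(y)))\bigr)\Bigr),\label{eq:descent}\\
&\forall xy\,(E(x,y)\imp\Cmp(A^+(y),A(x))).\label{eq:edge}
\end{align}
The steps marked $\last$ end consecutive finite \emph{windows}. In each window that starts after an element $a$ has appeared, $A(a)$ holds on a proper final segment. Call the length of this segment the \emph{height} of $a$ in that window. The formula $A^+(a)$ holds on the final segment that is one step longer.

\emph{Claim.} If $A(a)$ fails at a step followed by $i$ more steps of its window, then the height of $a$ is eventually constant, with limit at most $i$.

We use induction on $i$. If $\al\lnot A(a)$ holds at that step, the limit is $0$. Otherwise~(\ref{eq:descent}) shows that $i\ge1$ and provides a witness $b$. By induction, $b$ has a limit height $j\le i-1$. Since $\Cmp(A(a),A^+(b))$ holds, either the height of $a$ is eventually $j+1$, or it is at most $j$ in infinitely many windows. In the first case we are done. In the second, the induction hypothesis applies to $a$ itself in one of those windows. This proves the claim.

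Thus every element has a limit height. By~(\ref{eq:edge}), limit heights strictly decrease along $E$, so chains are finite.

Conversely, take windows of $N+1$ steps and elements $a_0,\dots,a_N$, where $a_l$ has constant height $N-l$. Then $A(a_l)$ and $A^+(a_{l+1})$ always agree. All axioms hold with $a_{l+1}$ as the witness for $a_l$ and with $E$ as the path through these elements.\qed
\end{proof}

If $K$ is not tame, then one of Lemmas~\ref{lem:ahead}--\ref{lem:limit} applies. Lemma~\ref{lem:bounding} completes the proof of Theorem~\ref{th:range}(b).

\section{Decidability of Tameness}\label{sec:decide}

\begin{proof}[of Theorem~\ref{th:range}(c)]
Whether $K$ looks ahead is an MSO question about finite words, and so is decidable. By the proof of Lemma~\ref{lem:rows}, (T1) holds if $K$ does not look ahead and the numbers of representatives per length are bounded. Both conditions are clearly also necessary.

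The numbers of representatives are unbounded exactly when the numbers of branching positions are. To test this, construct a finite automaton for the representatives with their branching positions marked. Check whether it has a reachable and co-reachable cycle that reads a mark.

If (T1) holds, find the bound by search, and compute the $\lambda_i$ and an adequate $h$. For each $J$, the triples $(h(z),h(z'),h(m))$ with $\pi_Jm=\pi_Jz$ and $\pi_{\bar J}m=\pi_{\bar J}z'$ form a finite semigroup, generated by the triples that come from letters. So we can test (T2) for this $h$.

If the test succeeds, $K$ is tame. If it fails, then by Lemmas~\ref{lem:limit} and~\ref{lem:bounding}, unsatisfiability is not recursively enumerable for the extension by the residuals of $K$. By Lemma~\ref{lem:closure} and part~(a), $K$ is then not tame.\qed
\end{proof}

The criterion becomes particularly simple when all arguments may contain all variables.

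\begin{corollary}[Connectives with Unrestricted Arguments]
Let $k\ge2$, and let every scope be $\{1,\dots,k\}$. Then $K$ is tame if, and only if,
\begin{enumerate}
\item changing finitely many letters after the first never affects membership in $K$, and
\item $K$ is accepted by a deterministic B\"uchi automaton.
\end{enumerate}
\end{corollary}
\begin{proof}
Here $\pi_i$ retains only the length of a word. So (T1) is equivalent to item~1, and in (T2) the word $m$ is arbitrary of length $|z|$.

Assume both items. Let $h$ record the transitions of the automaton and its visits to accepting states. If $uz^\omega\in K$, then $u(zm)^jz^\omega\in K$ for every $j$, by item~1. Since $h(z)$ is idempotent, the first $z$ after $u(zm)^j$ already visits an accepting state. Hence $u(zm)^\omega\in K$.

If item~2 fails, then by Landweber's theorem~\cite{Landweber} a deterministic Muller automaton for $K$ has a reachable accepting loop inside a rejecting one. Let $z$ and $m$ label these loops from a common state, and let $u$ lead to that state. For any $h$, suitable powers of $z$ and $m$ violate (T2).\qed
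\end{proof}

In particular, among $\nx$, $\al$, $\ev$, $\mathrm U$, $\mathrm W$, $\ev\al$ and $\al\ev$, exactly the last can be freed from the monodicity restriction.

\section{Expanding Domains}\label{sec:expanding}

Suppose now that the domains satisfy $D_0\subseteq D_1\subseteq\cdots$ and that quantifiers at time $n$ range over $D_n$. As in~\cite{DFK}, we drop the derived clauses~(\ref{eq:all}), and the remaining calculus is sound.

\begin{theorem}[Expanding Domains]
With this change, Theorem~\ref{th:complete} holds over expanding domains. Theorem~\ref{th:range} holds for satisfiability over expanding domains, with the same notion of tameness.
\end{theorem}
\begin{proof}
In Lemma~\ref{lem:glue}, the clauses~(\ref{eq:all}) were used only to find partners for the elements of $\gN'$. Without them we obtain an injection, which we regard as an inclusion. Every tuple appears at a finite stage of the construction, so by dovetailing it can still be served infinitely often. This proves the first claim.

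For part~(a) we use the standard reduction to constant domains. Relativise all quantifiers to a new unary predicate that is non-empty, contains the constants and never loses an element. The result stays in \ext, and the constant domain calculus applies to it.

For part~(b), the definition of a bounding sentence already covers expanding domains. Part~(c) does not depend on the semantics.\qed
\end{proof}

\section{Conclusions}\label{sec:concl}

Temporal resolution remains complete when eventualities have any arity. After a polynomial transformation, it also handles every extension of the monodic fragment by tame patterns. Among extensions by sets of patterns closed under residuals, these are the only ones that admit a complete effective calculus.

We have not classified extensions that allow a pattern but withhold its residuals, or patterns that force some arguments to be sentences. Such restrictions can limit how often a connective is used, and may therefore admit further enumerable cases. Another natural task is to adapt the fine-grained calculi of~\cite{KDDFH,LH} to loops in several variables.

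\end{document}
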